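\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Iterates are nowhere dense on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An iterate is a map of the form $g^n$, where $g$ is a continuous self-map and $n\ge2$. We prove that the iterates are nowhere dense in the space of continuous self-maps of every compact connected topological manifold of positive dimension, with or without boundary. This extends Blokh's theorem for the interval, strengthens the denseness of non-iterates on cubes proved by Bhat and Gopalakrishna, and answers a question of Gopalakrishna about spheres. On non-compact manifolds we prove that the iterates form a set of first category. On the other hand, they are dense for $\R^m$ and for the Hilbert cube, and maps with possibly discontinuous roots of all orders are dense for cubes of dimension at least two.
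\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a self-map of a space $X$ and let $n\ge2$. A self-map $g$ satisfying
\begin{equation}\label{root}
g^n=f,
\end{equation}
where $g^n$ is the $n$-fold composition, is an {\it iterative root of order $n$} of $f$. The study of \eqref{root} goes back to Babbage; see \cite{KCG} for its history and its relation to embedding maps in flows. Write $\C(X)$ for the space of continuous self-maps of $X$ with the compact-open topology, and put
\[
\W(n;X):=\{g^n:g\in\C(X)\},\qquad \W(X):=\bigcup_{n\ge2}\W(n;X).
\]
We are concerned with the size of the set $\W(X)$ of {\it iterates}.

For $I=[0,1]$ this is well understood. Humke and Laczkovich \cite{HL} showed that $\W(2;I)$ has empty interior and is not dense. Simon \cite{S1,S2} proved that $\W(I)$ is of first category and that $\W(2;I)$ is nowhere dense. Finally, Blokh \cite{Blokh} proved that $\W(I)$ is nowhere dense.

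Much less has been established for other spaces. Bhat and Gopalakrishna \cite[Theorems 3.8 and 4.3]{BG1} proved that the maps without square roots, even discontinuous ones, are dense in $\C(I^m)$ and in $\C(\R^m)$. In \cite{BG2} they extended this to roots of all orders and to the circle. Their obstruction compares cardinalities of fibres, and arbitrarily small perturbations destroy it. It therefore leaves open whether $\W(I^m)$ is dense, or even residual, for $m\ge2$. For spheres, Gopalakrishna \cite{G} used the degree to show that $\W(S^m)$ is not dense, and asked whether it is nowhere dense for $m\ge1$.

Our main result (Theorem \ref{main}) is that {\it $\W(X)$ is nowhere dense in $\C(X)$ for every compact connected topological manifold $X$ of dimension $m\ge1$, with or without boundary.} Thus, on cubes and spheres in particular, an open and dense set of maps has no continuous root of any order. We also prove that {\it $\W(X)$ is of first category for every connected manifold $X$ of positive dimension}, including $\R^m$ (Theorem \ref{meagre}).

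The difficulty is that $g_k^{n_k}$ may converge while the roots $g_k$ have no convergent subsequence. For instance, a root can squeeze almost all of $X$ into a tiny cell and then expand that cell again, as in \cite[Theorem 3.9]{BG1}. On the interval, Blokh showed that a mixing map which fixes neither endpoint and is a limit of iterates is itself an iterate. We follow his general plan of controlling the roots near a well-chosen map, but the means are different. We write $g^n=ab=ba$ with $a=g^j$ and $b=g^{n-j}$, and use degree theory to show that if $a$ is almost constant along a path, then it is almost constant on an open set.

The paper is arranged as follows. Section \ref{sec2} collects standard facts on perturbations. Section \ref{sec3} contains our main tool, Theorem \ref{spread}. In Section \ref{sec4} we restrict the factors of a typical map and deduce the category result. In Section \ref{sec5} we prove the main theorem. Dimension one needs a separate argument there, which covers the circle and also recovers Blokh's theorem. Section \ref{sec5} is followed by examples, in Section \ref{sec6}, showing that none of compactness, finite dimension and continuity of the roots can be dropped.

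\section{Perturbations of functions on manifolds}\label{sec2}

Until the end of Section \ref{sec5}, $X$ is a connected separable metrizable topological manifold of dimension $m\ge1$, with metric $d$ and possibly empty boundary $\partial X$. The space $\C(X)$ is completely metrizable, and composition, which we denote by juxtaposition, is continuous on it. We put $\rho(f,h):=\sup_x d(f(x),h(x))$, write $B_\epsilon(z)$ for open balls in $X$, and use the maximum norm $\|\cdot\|$ on Euclidean spaces.

A {\it cell} is a subset of $X$ homeomorphic to $I^m$. By invariance of domain it is the closure of its interior. Given finitely many non-empty open sets, we can choose pairwise disjoint cells, one in each. Fix a countable family $\mathcal K$ of cells whose interiors form a base of $X$.

A {\it chart} is a homeomorphism $\chi$ of an open set $U\subseteq X$ onto $\R^m$, and its {\it core} is $\chi^{-1}((-1,1)^m)$. If $f$ maps a cell $P$ homeomorphically onto $\chi^{-1}([-2,2]^m)$, then Brouwer's theorem gives
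\begin{equation}\label{brouwer}
h(P)\supseteq\chi^{-1}([-1,1]^m)\quad\text{for all $h$ near $f$.}
\end{equation}

\begin{lemma}\label{prescribe}
Let $f\in\C(X)$, and let $P_1,\dots,P_r$ be disjoint compact subsets of an open set $G$. Let $U_i\supseteq f(P_i)$ be chart domains of diameter less than $\epsilon$, and let $\phi_i:P_i\to U_i$ be continuous. Then some $\tilde f\in\C(X)$ with $\rho(f,\tilde f)<\epsilon$ equals $\phi_i$ on each $P_i$ and equals $f$ outside $G$.
\end{lemma}

\begin{proof}
Choose disjoint open sets $G_i$ with $P_i\subseteq G_i\subseteq G\cap f^{-1}(U_i)$. Identify $U_i$ with $\R^m$ and extend $\phi_i$ by Tietze's theorem. Then interpolate linearly between $f$ and $\phi_i$, using a cut-off function equal to $1$ on $P_i$ and compactly supported in $G_i$.
\end{proof}

A continuous map is {\it light} if it is non-constant on every continuum with more than one point. Compositions of light maps are light. Let $\mathcal L$ be the set of light maps $f\in\C(X)$ such that $f(X)\cap\partial X=\emptyset$ and $s,f(s),\dots,f^4(s)$ are distinct for some $s\in X$.

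\begin{lemma}\label{light}
The set $\mathcal L$ is residual in $\C(X)$. Moreover, every light $F\in\C(X)$ has the following properties.
\begin{itemize}
\item[(i)] Given a compact set $C$ and $\eta>0$, there is $\delta>0$ such that every continuum $Y\subseteq C$ with $\diam F(Y)\le\delta$ has $\diam Y<\eta$.
\item[(ii)] The image under $F$ of any cell has non-empty interior.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) failed, $F$ would be constant on a Hausdorff limit of continua of diameter at least $\eta$. Part (ii) holds because a light map of a compact space does not lower dimension, and an $m$-dimensional subset of an $m$-manifold has interior points \cite[Theorems VI 7 and IV 3]{HW}.

Since $\partial X$ has a collar \cite{Brown}, the maps sending a given compact set into $X\setminus\partial X$ form a dense open set. Hence $f(X)\cap\partial X=\emptyset$ for a residual set of $f$. The existence of $s$ is an open condition. It is also dense: choose distinct points $s_0,\dots,s_4$ close to five consecutive points of an orbit in $X\setminus\partial X$, and prescribe $s_i\mapsto s_{i+1}$ by Lemma \ref{prescribe}.

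Now let $A\in\mathcal K$, let $j\in\mathbb N$, and let $U$ belong to a countable cover of $X\setminus\partial X$ by chart domains. Among the maps with $f(A)\subseteq U$, consider those which are non-constant on each continuum in $A$ of diameter at least $1/j$. They form an open set, again by taking Hausdorff limits. They are also dense. Indeed, in coordinates $f|_A$ can be approximated by a piecewise affine map that is injective on each simplex, and the small correction extends to $X$ with support in a fixed compact subset of $f^{-1}(U)$. Removing the countably many exceptional nowhere dense sets leaves only light maps, because a non-degenerate continuum has arbitrarily small non-degenerate subcontinua through each of its points.
\end{proof}

\section{Factors of continuous functions}\label{sec3}

A {\it factorization} of $f$ is a pair $(a,b)$ in $\C(X)$ with $ab=ba=f$. Both factors then commute with $f$. In this section we describe an open condition on $f$ under which near constancy of $a$ spreads from a path to an open set, one dimension at a time.

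We use the degree modulo $2$ (see \cite[Chapter 5]{Hirsch}). For a continuous map of a smooth $q$-manifold into $\R^q$, the degree at $y$ is unchanged by homotopies during which the preimage of $y$ stays in a compact set missing the boundary. For a proper map into an open cube it does not depend on $y$, and if it is odd the map is onto.

For $1\le q\le m$, write points of $\R^m$ as $(x',x'')\in\R^q\times\R^{m-q}$. Call an open set $W\subseteq\R^m$ {\it $q$-large} if there are a smooth $q$-manifold $N$ without boundary and a continuous map $\gamma=(\gamma',\gamma''):N\to W$ such that $\|\gamma''\|\le1$ and $\gamma'$ is a proper map of odd degree into $(-3,3)^q$. In particular, an $m$-large set contains $(-3,3)^m$. For $1\le q<m$ put
\[
T_q:=S^q\times[-3,3]^{m-q},
\]
where $S^q\subseteq\R^{q+1}$ is the round unit sphere. Note that $T_q$ embeds in the interior of any cell.

\begin{lemma}\label{lift}
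Let $1\le q<m$, let $W$ be $q$-large, and let $F:T_q\to\R^m$ be continuous with $\|F(s,v)-(0,v)\|<\frac12$. Then there are a closed connected smooth $q$-manifold $Z$ and a continuous map $\zeta:Z\to F^{-1}(W)$ whose $S^q$-component has odd degree.
\end{lemma}

\begin{proof}
Take $\gamma:N\to W$ as in the definition. The set $N_0:=\{\|\gamma'\|\le1\}$ is compact, so $W$ contains the $\eta$-neighbourhood of $\gamma(N_0)$ for some $0<\eta<\frac12$. By smoothing and Sard's theorem, there is a smooth map $\Phi:N\times S^q\times(-3,3)^{m-q}\to\R^m$ having $0$ as a regular value, with
\[
\|\Phi(y,s,v)-F(s,v)+\gamma(y)\|<\eta .
\]
Then $\|\Phi'+\gamma'(y)\|<1$ and $\|\Phi''-v\|<2$. So all zeros of the linear homotopy from $\Phi$ to $\Psi(y,s,v):=(-\gamma'(y),v)$ lie in the compact set $N_0\times S^q\times[-2,2]^{m-q}$. In particular $\Phi^{-1}(0)$ is a closed $q$-manifold, and its projection to $T_q$ lies in $F^{-1}(W)$.

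Let $s_0$ be a regular value of the projection $\Phi^{-1}(0)\to S^q$. Its preimages are the zeros of $\Phi(\cdot,s_0,\cdot)$, and these zeros are non-degenerate. Their number has the parity of the degree of $\Psi(\cdot,s_0,\cdot)$ at $0$, which is odd. Hence some component $Z$ of $\Phi^{-1}(0)$ projects to $S^q$ with odd degree.
\end{proof}

Let $\psi$ and $\chi$ be charts with the same domain $U$, and let $1\le q<m$. A {\it $q$-link of $f$ from $\psi$ to $\chi$} is a pair of continuous maps $e:T_q\to X$ and $u:X\to\R^{q+1}$ such that $D:=\{\|u\|\le4\}$ is compact and
\begin{itemize}
\item[(L1)] $f^2e(T_q)\subseteq U$ and $\|\psi f^2e(s,v)-(0,v)\|<\frac12$ on $T_q$;
\item[(L2)] $\big\|ufe(s,v)-6s/\|s\|\big\|<1$ on $T_q$;
\item[(L3)] $f(D)\subseteq U$ and $\|\chi f(x)-(u(x),0)\|<1$ on $D$.
\end{itemize}
Let $\lambda_{i,\pm}$ be the affine automorphism of $\R^m$ whose first coordinate is $\pm6x_i-9$ and whose other coordinates are the $x_j/2$ with $j\ne i$. For $m\ge2$, we say that $\chi$ is {\it rich for $f$} if $f$ has a $1$-link from each of the $2m$ charts $\lambda_{i,\pm}\chi$ to $\chi$, and a $q$-link from $\chi$ to $\chi$ for each $2\le q<m$. It is rich {\it over} a set $Q$ if these links can be chosen with $e(T_q)\subseteq Q$. Both conditions are open in $f$.

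A path {\it escapes from $\chi$} if it starts in $\chi^{-1}([-1,1]^m)$ and is not contained in $\chi^{-1}((-2,2)^m)$.

\begin{theorem}\label{spread}
Let $m\ge2$, let $F\in\C(X)$ be light, let $C^+$ be a compact neighbourhood of a compact set $C$, and let $\epsilon>0$. There is $\delta>0$ with the following property. Suppose that $(a,b)$ is a factorization of $f$, that $d(f^2(x),F(x))<\delta$ on $C^+$, and that $\chi$ is rich for $f$ over $a^{-1}(C)$. If $a$ maps some path escaping from $\chi$ into a ball $B_\delta(z)$, then $a$ maps the core of $\chi$ into $B_\epsilon(z)$.
\end{theorem}

\begin{proof}
\noindent{\it Step 1: For each $\beta>0$ there is $\alpha\in(0,\beta)$ such that, whenever $f^2$ is within $\alpha$ of $F$ on $C^+$, each continuum $Y\subseteq C\cap f^{-2}(B_\alpha(z))$ lies in a cell contained in $f^{-2}(B_\beta(z))$.}

Cover $C$ by the interiors of finitely many cells $A\subseteq C^+$ with $\diam F(A)<\beta/4$, and let $\eta$ be a Lebesgue number of this cover. Since $\diam F(Y)\le4\alpha$, Lemma \ref{light}(i) gives $\alpha<\beta/4$, independent of $f$ and $z$, which forces $\diam Y<\eta$. Then $Y$ lies in one of the cells $A$, and $d(f^2(x),z)<3\alpha+\beta/4<\beta$ for $x\in A$.

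\smallskip
\noindent{\it Step 2: With $\alpha,\beta,f$ as in Step 1, put $W=a^{-1}(B_\alpha(z))$ and $W'=a^{-1}(B_\beta(z))$. Let $(e,u)$ be a $q$-link from $\psi$ to $\chi$ with $ae(T_q)\subseteq C$. If $\psi(W\cap U)$ is $q$-large, then $\chi(W'\cap U)$ is $(q+1)$-large.}

By (L1) and Lemma \ref{lift}, there is $\zeta:Z\to T_q$, of odd degree over $S^q$, with $f^2e\zeta(Z)\subseteq W$. Since $f^2a=af^2$, the continuum $ae\zeta(Z)$ lies in $C\cap f^{-2}(B_\alpha(z))$. Fix $p\in Z$. By Step 1 there is a homotopy
\[
H:Z\times I\to f^{-2}(B_\beta(z))
\]
from $ae\zeta$ to the constant $ae\zeta(p)$. Then $G:=bH$ is a homotopy from $fe\zeta$ to the constant $fe\zeta(p)$. As $afG=f^2H$, the map $fG$ takes its values in $W'$.

By (L2), $\|uG\|>5$ on $Z\times\{0,1\}$. After radial projection to $S^q$, the map $uG$ has odd degree on $Z\times\{0\}$ and is constant on $Z\times\{1\}$. Hence $uG$ has odd degree at $0$. The open set $\Omega:=\{\|uG\|<4\}$ has compact closure in $Z\times(0,1)$. By (L3), the map $\gamma:=\chi fG$ is defined on $\overline\Omega$ and satisfies $\|\gamma-(uG,0)\|<1$.

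Write $\gamma=(\gamma',\gamma'')$ with $\gamma'$ valued in $\R^{q+1}$, so that $\|\gamma''\|\le1$. On the frontier of $\Omega$ we have $\|uG\|=4$. There $\|\gamma'\|>3$, and the linear homotopy from $uG$ to $\gamma'$ has no zeros. Therefore $\gamma'$ maps $\{y\in\Omega:\|\gamma'(y)\|<3\}$ properly and with odd degree into $(-3,3)^{q+1}$. This proves Step 2.

\smallskip
\noindent{\it Step 3: Conclusion.}

Put $\delta_m=\epsilon$. For $q=m-1,\dots,1$, let $\delta_q$ be the number $\alpha$ given by Step 1 for $\beta=\delta_{q+1}$. Set $\delta=\delta_1$ and $W_q=a^{-1}(B_{\delta_q}(z))\cap U$, where $U$ is the domain of $\chi$.

Follow the escaping path, in the coordinates $\chi$, until some $\pm x_i$ first equals $2$. Keep only the open piece after the last earlier time at which $\pm x_i=1$. This piece shows that $\lambda_{i,\pm}\chi(W_1)$ is $1$-large. Applying Step 2 for $q=1,\dots,m-1$, we find that $\chi(W_m)$ is $m$-large. Hence $W_m$ contains the core.
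\end{proof}

The next lemma shows that links can be created by small perturbations. Its second part will supply escaping paths.

\begin{lemma}\label{plant}
Let $f\in\mathcal L$, let $Q$ be a cell or all of $X$, and let $G\supseteq Q\cup f(Q)$ be open. Let $M\in\mathbb N$, and let finitely many charts be given whose domains meet $f^2(Q)$ and have diameter less than $\epsilon$. Then there is $\tilde f\in\C(X)$, equal to $f$ outside $G$ and with $\rho(f,\tilde f)<\epsilon$, such that the following hold for all $h$ near $\tilde f$ and each given chart $\chi:U\to\R^m$.
\begin{itemize}
\item[(i)] If $m\ge2$, then $\chi$ is rich for $h$ over $Q$.
\item[(ii)] There are $x_0,\dots,x_M\in Q$ with $h^2(x_j)=\chi^{-1}(-1,0,\dots,0)$ for all $j$. For $i\ne j$, every path from $h(x_i)$ to $h(x_j)$ has an initial piece which $h$ maps to a path in $U$ whose endpoint has first $\chi$-coordinate greater than $2$.
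\end{itemize}
\end{lemma}

\begin{proof}
For each $\chi$, choose $x\in\Int Q$ with $f^2(x)\in U$. Choose a chart domain $U'\subseteq G\cap f^{-1}(U)$ containing $f(x)$ and of diameter less than $\epsilon$. For each required link, and for each $0\le j\le M$, reserve a pair of cells $P\subseteq Q\cap f^{-1}(U')$ and $P'\subseteq U'$. Take all these cells, for all the charts, pairwise disjoint. By Lemma \ref{prescribe} we may prescribe $\tilde f$ on compact subsets of $P$ with values in $P'$, and on compact subsets of $P'$ with values in $U$.

For a $q$-link from $\psi$ to $\chi$, take embeddings $e:T_q\to P$ and $e':T_q\to\Int P'$. By Tietze's theorem there is $u:X\to\R^{q+1}$ with $ue'(s,v)=6s/\|s\|$ and $u=(6,\dots,6)$ outside $\Int P'$. Then $D=\{\|u\|\le4\}$ is a compact subset of $P'\setminus e'(T_q)$. Prescribe
\[
\tilde fe=e',\qquad \tilde fe'(s,v)=\psi^{-1}(0,v),\qquad \tilde f|_D=\chi^{-1}(u,0).
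\]
This gives (i).

Let $P_j,P_j'$ be the pair reserved for $j$. Let $\tilde f$ map $P_j$ homeomorphically onto a cell in $\Int P_j'$, and that cell homeomorphically onto $\chi^{-1}([-2,2]^m)$. Let it map the frontier of $P_j'$ to $\chi^{-1}(3,0,\dots,0)$, and all of $P_j'$ into $U$. For $h$ near $\tilde f$, \eqref{brouwer} applied to $\tilde f^2$ gives a point $x_j\in P_j$ with the required image, and $h(x_j)\in P_j'$. A path from $h(x_i)$ to $h(x_j)$ leaves $P_i'$. Stopping it when it first reaches the frontier of $P_i'$ gives (ii).
\end{proof}

\section{Continuous functions on arbitrary manifolds}\label{sec4}

An {\it approximate factorization} of $f$ is a sequence of factorizations $(a_k,b_k)$ of maps $f_k$ converging to $f$. The next theorem says that, for a typical $f$, factors which send a point away from its own orbit must collapse cells.

\begin{theorem}\label{local}
There is a residual set $\mathcal R\subseteq\mathcal L$ with the following property. Let $(a_k,b_k)$ be an approximate factorization of $f\in\mathcal R$, let $x\in X$, and let $C_0$ be a compact set with
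\begin{equation}\label{avoid}
f(C_0)\cap\{x,f(x),f^2(x)\}=\emptyset .
\end{equation}
Suppose that for every neighbourhood $C$ of $C_0$ there is a neighbourhood of $x$ which $a_k$ maps into $C$ for all large $k$. Then $x$ has a neighbourhood $Q\in\mathcal K$ such that $\diam a_k(K)\to0$ for every $K\in\mathcal K$ contained in $f^2(Q)$.
\end{theorem}

\begin{proof}
Fix $Q,K\in\mathcal K$, a finite union $C$ of members of $\mathcal K$, and a rational $c>0$. Let $\mathcal S$ be the set of maps having a factorization $(a,b)$ with $a(Q)\subseteq C$ and $\diam a(K)\ge c$. Let $\mathcal B$ be the set of $f\in\overline{\mathcal S}$ such that $K\subseteq f^2(Q)$ and
\begin{equation}\label{disjoint}
(Q\cup f(Q))\cap(C\cup f(C))=\emptyset .
\end{equation}

\noindent{\bf Claim:} $\mathcal B$ is nowhere dense.

Since $\mathcal B$ is the intersection of a closed set and an open set, it suffices to show that its interior is empty. Otherwise there are $f\in\mathcal L$ and $\epsilon_0>0$ such that $\mathcal B$ contains every $\tilde f$ with $\rho(f,\tilde f)<\epsilon_0$. Choose a compact neighbourhood $C^+$ of $C$ such that $G:=X\setminus(C^+\cup f(C^+))$ contains $Q\cup f(Q)$. Cover $K$ by the cores of $N$ charts whose domains meet $K$ and have diameter less than $\epsilon_0$.

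Put $\epsilon=c/(3N)$. If $m\ge2$, take $\delta$ from Theorem \ref{spread} with $F=f^2$. If $m=1$, take $\delta=\epsilon$. Cover $C$ by $M$ cells $A\subseteq C^+$ with $\diam f^2(A)<\delta/2$. Now Lemma \ref{plant} gives a map $\tilde f\in\mathcal B$, and $\tilde f^2=f^2$ on $C^+$. Choose $h\in\mathcal S$ so close to $\tilde f$ that the conclusions of that lemma hold and $h^2$ is within $\delta/4$ of $f^2$ on $C^+$. Let $(a,b)$ be a factorization of $h$ as in the definition of $\mathcal S$.

Consider one of the charts $\chi$ and its points $x_0,\dots,x_M$. Put $y=\chi^{-1}(-1,0,\dots,0)$ and $z=a(y)$. For some $i\ne j$, the points $a(x_i)$ and $a(x_j)$ lie in the same cell $A$. Join them by a path $\sigma$ in $A$. Since $h^2a(x_i)=z$, the path $h^2\sigma$ lies in $B_\delta(z)$. The path $b\sigma$ joins $h(x_i)$ to $h(x_j)$, and $ahb\sigma=h^2\sigma$. By Lemma \ref{plant}(ii), the domain of $\chi$ therefore contains a path from $y$ to a point with first coordinate greater than $2$, which $a$ maps into $B_\delta(z)$.

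It follows that $a$ maps the core of $\chi$ into $B_\epsilon(z)$. For $m\ge2$ this is Theorem \ref{spread}, and for $m=1$ the path itself covers the core. As $K$ is connected, $\diam a(K)\le2N\epsilon<c$. This contradiction proves the claim.

Let $\mathcal R$ be $\mathcal L$ with the countably many sets $\mathcal B$ removed. In the situation of the theorem, \eqref{avoid} implies that $\{x,f(x)\}$ is disjoint from $C_0\cup f(C_0)$. So there are neighbourhoods $C$ of $C_0$ and $Q$ of $x$, of the above kind, which satisfy \eqref{disjoint} and $a_k(Q)\subseteq C$ for large $k$. If $K\subseteq f^2(Q)$ and $\diam a_k(K)\not\to0$, then $f$ would belong to one of the sets $\mathcal B$.
\end{proof}

\begin{theorem}\label{meagre}
If $f\in\mathcal R$, then every factorization $(a,b)$ of $f$ satisfies
\begin{equation}\label{three}
a(f(x))\in\{x,f(x),f^2(x)\}\quad\text{for all }x\in X,
\end{equation}
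and $f\notin\W(X)$. In particular, $\W(X)$ is of first category in $\C(X)$.
\end{theorem}

\begin{proof}
If \eqref{three} fails at $x$, apply Theorem \ref{local} to the constant sequence $(a,b)$ with $C_0=\{a(x)\}$. By Lemma \ref{light}(ii), $f^2(Q)$ contains some $K\in\mathcal K$. Then $a$, and hence $f=ba$, is constant on $K$, contrary to lightness.

Suppose that $f=g^n$ with $g\in\C(X)$ and $n\ge2$. Choose $s$ so that the points $s_i=f^i(s)$, $0\le i\le4$, are distinct. By \eqref{three}, $g(s_1)=s_{1+\tau}$ with $\tau\in\{-1,0,1\}$. Hence $g(s_i)=s_{i+\tau}$ for all $i\ge1$, and $g^2(s_2)=s_{2+2\tau}$. Now \eqref{three} for $a=g^2$ forces $\tau=0$. But then $f(s_1)=s_1$, a contradiction.
\end{proof}

\section{Continuous functions on compact manifolds}\label{sec5}

Throughout this section $X$ is compact. We first arrange that every forward orbit visits a region which is stably covered by its own image.

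\begin{lemma}\label{cover}
Every non-empty open subset of $\C(X)$ contains a non-empty open set $\mathcal U$ with the following property. There are finitely many charts, with domains $U_i$ and cores $O_i$, a self-map $i\mapsto i'$ of the index set, and disjoint cells $P_{i,0},P_{i,1}\subseteq O_{i'}$, such that for all $f\in\mathcal U$:
\begin{itemize}
\item[(i)] every forward orbit of $f$ meets $O:=\bigcup_iO_i$;
\item[(ii)] $\overline{O_i}\subseteq f(P_{i,\nu})\subseteq U_i$ for all $i$ and $\nu=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $h\in\mathcal L$ in the given set. The compact set $K=\bigcap_Nh^N(X)$ misses $\partial X$ and satisfies $h(K)=K$. Cover it by the cores $O_i$ of finitely many small charts $\chi_i$, each core meeting $K$. For each $i$, some $O_{i'}$ meets $h^{-1}(U_i)$. Choose the cells $P_{i,\nu}$ in $O_{i'}\cap h^{-1}(U_i)$, all pairwise disjoint.

By Lemma \ref{prescribe}, a map $f$ close to $h$, and equal to $h$ outside $O$, sends each $P_{i,\nu}$ homeomorphically onto $\chi_i^{-1}([-2,2]^m)$. By \eqref{brouwer}, (ii) holds near $f$. Choose $N$ with $h^N(X)\subseteq O$. An $f$-orbit agrees with the $h$-orbit until it meets $O$, so it meets $O$ within $N$ steps. By compactness this also persists near $f$.
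\end{proof}

Fix such a set $\mathcal U$. We shall use Lemma \ref{light}(i) in the following form. If $f_k\to f$ with $f$ light, $N$ is fixed and the $Y_k$ are continua, then
\begin{equation}\label{shrink}
\diam f_k^N(Y_k)\to0\quad\Longleftrightarrow\quad\diam Y_k\to0 .
\end{equation}

\begin{proposition}\label{equi}
Let $m\ge2$. For a residual set of $f\in\mathcal U$, both sequences $(a_k)$ and $(b_k)$ are equicontinuous in every approximate factorization of $f$.
\end{proposition}

\begin{proof}
By Lemma \ref{cover}(ii), $\overline O\subseteq f(\overline O)\subseteq f^2(X)$ for $f\in\mathcal U$. Consider the maps in $\mathcal U$ for which $\overline O$ is covered by the cores of finitely many rich charts with domains of diameter less than $1/j$. They form an open set, which is dense in $\mathcal U$ by Lemma \ref{plant} with $Q=G=X$. Let $f$ be light and belong to this set for every $j$. Let $(a_k,b_k)$ be factorizations of maps $f_k\to f$.

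\smallskip
\noindent{\bf Claim:} Let $\gamma_k$ be paths with $\gamma_k(0)\to y$ and $\liminf\diam\gamma_k>0$, such that $a_k\gamma_k\to z$ uniformly. Then $a_k\to z$ uniformly on a neighbourhood of $y$.

Choose $N$ with $f^N(y)\in O$. By \eqref{shrink}, applied to subsequences, $\liminf\diam f_k^N\gamma_k>0$. So there is a chart, rich for $f$, whose core $V$ contains $f^N(y)$ and from which $f_k^N\gamma_k$ escapes for all large $k$. It is also rich for $f_k$ when $k$ is large. Since $a_kf_k^N\gamma_k=f_k^Na_k\gamma_k\to f^N(z)$, Theorem \ref{spread} with $F=f^2$ and $C=C^+=X$ shows that $a_k\to f^N(z)$ uniformly on $V$.

Let $A$ be a cell neighbourhood of $y$ with $f^N(A)\subseteq V$. The sets $f_k^Na_k(A)=a_kf_k^N(A)$ shrink to a point, so $\diam a_k(A)\to0$ by \eqref{shrink}. As $\gamma_k(0)\in A$ for large $k$, the claim follows.

\smallskip
Suppose that $(b_k)$ is not equicontinuous. After passing to a subsequence, there are paths $\sigma_k$ shrinking to a point $x$ such that the paths $\gamma_k=b_k\sigma_k$ have diameters bounded away from $0$ and convergent initial points. Here $a_k\gamma_k=f_k\sigma_k\to z:=f(x)$. Let $E$ be the open set of points near which $a_k\to z$ uniformly. By the claim, $E$ is non-empty.

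Let $E_0$ be a component of $E$ and let $y\in\overline{E_0}$. Choose paths $\eta_j$ in $E_0$ whose initial points tend to $y$ and which end at one fixed point other than $y$. By compactness, $a_k\to z$ uniformly on each $\eta_j$. Hence $a_k\eta_{j(k)}\to z$ uniformly if $j(k)\to\infty$ slowly enough. The claim gives $y\in E$, and so $y\in E_0$. Thus $E_0$ is open and closed, and $E_0=X$. Then $f_k=a_kb_k$ converges to a constant, contrary to lightness. So $(b_k)$ is equicontinuous, and by symmetry so is $(a_k)$.
\end{proof}

In dimension one we prove equicontinuity only along one orbit, which is enough. Say that an approximate factorization of $f$ has {\it limit} $\Gamma\subseteq X\times X$ if the graphs of the $a_k$ converge to $\Gamma$ in the Hausdorff metric. Some subsequence always has a limit. Put $\Gamma(x)=\{y:(x,y)\in\Gamma\}$. We need three elementary facts.
\begin{itemize}
\item Each neighbourhood of $\Gamma(x)$ contains $a_k(Q)$ for some neighbourhood $Q$ of $x$ and all large $k$, by compactness.
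\item $\Gamma(x)$ is a continuum. Indeed, any two of its points lie in a Hausdorff limit of $a_k$-images of paths shrinking to $x$.
\item $f(\Gamma(x))\subseteq\Gamma(f(x))$, because $f_ka_k=a_kf_k$.
\end{itemize}
We write $\Fix(h)$ for the set of fixed points of $h$.

\begin{proposition}\label{dimone}
Let $m=1$ and $f\in\mathcal U\cap\mathcal R$. Suppose that $g_k^{n_k}\to f$, with $g_k\in\C(X)$ and $n_k\ge2$. After passing to a subsequence, there are $r\in\mathbb N$ and an infinite forward orbit $s_i=f^i(s)$ with the following property. If an approximate factorization $(a_k,b_k)$ of $f$ has limit $\Gamma$, then for each $i\ge1$ the set $\Gamma(s_i)$ is a single point of
\[
\{s_{i-1},s_i,s_{i+1}\}\cup\Fix(f^r).
\]
If $(a_k)$ is a subsequence of $(g_k)$, this point is not in $\Fix(f^r)$.
\end{proposition}

\begin{proof}
Here $X$ is an interval or a circle, and cells are arcs. Recall that if an arc is mapped continuously into $\R$, then every arc in its image is the exact image of a subarc.

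\smallskip
\noindent{\it Step 1: Find a self-covering arc which the $g_k$ do not collapse.}

Put $h_k=g_k^{n_k}$. Suppose that $\diam g_k(\overline{O_i})\to0$ for all $i$. By Lemma \ref{cover}(i), each point has an arc neighbourhood $A$ with $f^N(A)\subseteq O_i$ for some $N$ and $i$. Since $h_k^Ng_k=g_kh_k^N$, \eqref{shrink} gives $\diam g_k(A)\to0$. Hence $\diam g_k(X)\to0$, which is impossible as $g_k(X)\supseteq h_k(X)$.

So, after passing to a subsequence, $\liminf\diam g_k(\overline{O_i})>0$ for some $i$. The index $i'$ inherits this property, because $h_kg_k(\overline{O_{i'}})\supseteq g_k(\overline{O_i})$ for large $k$. We may therefore assume that $i$ is periodic under $i\mapsto i'$, with period $r$. Put $J=\overline{O_i}$, so that
\begin{equation}\label{noncollapse}
\liminf\diam g_k(J)>0 .
\end{equation}
Applying Lemma \ref{cover}(ii) $r$ times, we obtain disjoint arcs $P_0,P_1\subseteq\Int J$ such that for all $h\in\mathcal U$ and $\nu=0,1$,
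\begin{equation}\label{horse}
\text{every subarc of $J$ is the image under $h^r$ of a subarc of $P_\nu$.}
\end{equation}

\noindent{\it Step 2: Choose the orbit.}

Choose arcs $A_\nu\subseteq P_\nu$ with $f^r(A_\nu)=J$. Inductively, for a binary word $w$ of length $t$ with $f^{rt}(A_w)=J$, choose arcs $A_{w\nu}\subseteq A_w$ with $f^{rt}(A_{w\nu})=A_\nu$. The intersections $\bigcap_tA_{\omega_0\dots\omega_t}$ over distinct binary sequences $\omega$ are disjoint, so all but countably many are points. Let $\Lambda$ be the uncountable set of such points for which $\omega$ is not eventually periodic. For $s\in\Lambda$ we have $f^{rt}(s)\in P_{\omega_t}$. Hence the forward orbit of $s$ is infinite, and each $f^i$ is finite-to-one on $\Lambda$.

A subset of $X$ has only countably many points that are isolated from one side. We can thus choose $s\in\Lambda$ so that, for every $i\ge0$, each arc containing $s_i=f^i(s)$ has a point of $f^i(\Lambda)$ in its interior. This choice gives the following property.
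\begin{itemize}
\item[(H)] Each arc containing $s_i$ contains some $K\in\mathcal K$ such that $h^{rt-i}(K)\supseteq J$ for all large $t$ and all $h$ near $f$.
\end{itemize}
Indeed, choose $K$ and $w$ with $f^i(A_w)\subseteq\Int K$. For $h$ near $f$ we have $h^i(A_w)\subseteq K$, and $h^{r|w|}(A_w)\supseteq P_0$ by the intermediate value theorem. Now (H) follows from \eqref{horse}.

\smallskip
\noindent{\it Step 3: Determine $\Gamma$ along the orbit.}

Let $(a_k,b_k)$ be factorizations of maps $f_k\to f$, with limit $\Gamma$.

\noindent{\bf Case (i):} $f(\Gamma(s_i))$ misses $\{s_i,s_{i+1},s_{i+2}\}$ for some $i\ge0$. Apply Theorem \ref{local} with $x=s_i$ and $C_0=\Gamma(s_i)$. By lightness, $f^2(Q)$ contains an arc containing $s_{i+2}$. So (H) gives $K$ and $N$ with $\diam a_k(K)\to0$ and $f_k^N(K)\supseteq J$ for large $k$. Then $a_k(J)\subseteq f_k^Na_k(K)$, and therefore $\diam a_k(J)\to0$. By \eqref{noncollapse}, this case cannot occur for a subsequence of $(g_k)$.

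Since $s_{rt}\in\Int J$, all the sets $\Gamma(s_{rt})$ consist of the same point $z$, and so $f^r(z)=z$. Each continuum $\Gamma(s_j)$ is mapped to $z$ by an iterate of the light map $f$, so it is a point. That point is $f^j(z)\in\Fix(f^r)$.

\noindent{\bf Case (ii):} $f(\Gamma(s_i))$ meets $\{s_i,s_{i+1},s_{i+2}\}$ for all $i\ge0$. As $f(\Gamma(s_i))\subseteq\Gamma(s_{i+1})$, it suffices to show that every $\Gamma(s_i)$ is a point. If one is not, then $f(\Gamma(s_i))$ contains an arc containing a point of the orbit. By (H), $\Gamma(s_j)\supseteq J$ for infinitely many $j$. Consequently
\[
\diam\Gamma(s_{rt})\ge c:=\min_{0\le j<r}\diam f^j(J)>0
\]
for infinitely many $t$.

Take $M$ of these points $s_{rt}$, with disjoint arc neighbourhoods $Y_1,\dots,Y_M\subseteq J$. Fix $k$ so large that $f_k\in\mathcal U$ and $\diam a_k(Y_l)>c/2$ for all $l$. By \eqref{horse}, $Y_l=f_k^r(Z_l)$ for an arc $Z_l$. The continua $D_l=a_kf_k^{r-1}(Z_l)$ satisfy $b_k(D_l)=Y_l$, so they are disjoint. Also $f_k(D_l)=a_k(Y_l)$. Since $(f_k)$ is uniformly equicontinuous, $\diam D_l\ge c'$ for some $c'>0$ independent of $M$ and $k$. In an interval or a circle this is impossible for large $M$.
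\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a compact connected topological manifold of dimension $m\ge1$, with or without boundary. Then $\W(X)$ is nowhere dense in $\C(X)$. In particular, this holds for $X=I^m$ and $X=S^m$.
\end{theorem}

\begin{proof}
Suppose that $\overline{\W(X)}$ has interior points. Then it contains a set $\mathcal U$ as in Lemma \ref{cover}. Choose $f\in\mathcal U\cap\mathcal R$, satisfying also the conclusion of Proposition \ref{equi} if $m\ge2$. Take $g_k\in\C(X)$ and $n_k\ge2$ with $g_k^{n_k}\to f$. For any integers $0\le j_k\le n_k$, the pairs $(g_k^{j_k},g_k^{n_k-j_k})$ form an approximate factorization of $f$. Call the limits of its subsequences {\it power limits}.

\smallskip
\noindent{\bf Claim:} After passing to a subsequence, there are distinct points $s_i=f^i(s)$, $0\le i\le4$, and a closed set $E$ containing none of them, with the following property. For every power limit $\Gamma$ and $i=1,2,3$, the set $\Gamma(s_i)$ is a single point of $\{s_{i-1},s_i,s_{i+1}\}\cup E$, and this point is not in $E$ if all $j_k=1$.

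For $m=1$ this is Proposition \ref{dimone}. For $m\ge2$, the Arzel\`a--Ascoli theorem shows that each power limit is the graph of a factor of $f$. The claim then follows from \eqref{three} and $f\in\mathcal L$, with $E=\emptyset$.

\smallskip
We may assume that the graphs of the $g_k$ converge to a set $\Gamma_1$. Since $f(\Gamma_1(s_i))\subseteq\Gamma_1(s_{i+1})$, there is $\tau\in\{-1,0,1\}$ with $\Gamma_1(s_i)=\{s_{i+\tau}\}$ for $i=1,2,3$. Hence $g_k^2(s_2)\to s_{2+2\tau}$, and the claim with $j_k=2$ forces $\tau=0$.

Choose a closed ball $B$ about $s_2$ which misses $E\cup\{s_1,s_3\}$. For large $k$ we have $g_k^{n_k}(s_2)\notin B$. So there is $0\le j_k<n_k$ with
\[
x_k:=g_k^{j_k}(s_2)\in B,\qquad g_k(x_k)\notin B .
\]
By the claim, $s_2$ is the only possible limit point of $(x_k)$, so $x_k\to s_2$. As $\Gamma_1(s_2)=\{s_2\}$, also $g_k(x_k)\to s_2$. This contradicts $g_k(x_k)\notin B$.
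\end{proof}

\section{Denseness of iterates in other settings}\label{sec6}

We finish by showing that the hypotheses of Theorem \ref{main} are needed. The first part of the next result adapts the extension argument of \cite[Theorem 5.1]{BG1}. Together with Theorem \ref{meagre}, it shows that $\W(\R^m)$ is dense and of first category.

\begin{proposition}
If $X$ is $\R^m$ or the Hilbert cube $I^{\mathbb N}$, then $\W(n;X)$ is dense in $\C(X)$ for every $n\ge2$.
\end{proposition}

\begin{proof}
Let $h\in\C(\R^m)$ and let $K$ be compact. Choose $v$ so that the sets $K+jv$, $0\le j<n$, are disjoint. Put $g(x)=x+v$ on the first $n-1$ of them, and $g(x+(n-1)v)=h(x)$ for $x\in K$. Any continuous extension of $g$ satisfies $g^n=h$ on $K$.

Let $h\in\C(I^{\mathbb N})$. For $x\in I^N$, let $h_N(x)$ consist of the first $N$ coordinates of $h(x,0,0,\dots)$. Writing points as sequences of blocks $x_j\in I^N$, put
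\[
g(x_1,x_2,\dots)=(x_2,\dots,x_n,h_N(x_1),0,0,\dots).
\]
The first block of $g^n(x_1,x_2,\dots)$ is $h_N(x_1)$. Hence $g^n\to h$ uniformly as $N\to\infty$.
\end{proof}

The denseness theorems of \cite{BG1,BG2} also exclude discontinuous roots. On cubes of dimension at least two, no open set of maps can do so. We use the classical construction of roots from isomorphic components of the directed graph $x\mapsto f(x)$; see \cite{Isaacs} and \cite[Proposition 2.1]{BG1}.

\begin{proposition}
For $m\ge2$, the maps having possibly discontinuous iterative roots of every order are dense in $\C(I^m)$.
\end{proposition}

\begin{proof}
Let $h\in\C(I^m)$ and $\epsilon>0$. Partition $I$ into short non-degenerate intervals, alternately closed and open, and let $\mathcal A$ be the product partition of $I^m$. If it is fine enough, then for each $A\in\mathcal A$ the set $h(\overline A)$ lies in a closed box $R_A$ of diameter less than $\epsilon$ which is a union of members of $\mathcal A$.

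For each $A$, choose an embedding $p_A$ of $I^{m-1}\times I$ into $A$ that misses the faces of $A$. Choose disjoint non-degenerate closed subintervals $D_A$ and $D_{A,B,\nu}$ of $I$, where $B\in\mathcal A$, $B\subseteq R_A$ and $\nu\in\{0,1\}$. Let $\pi_A:D_A\to R_A$ be a continuous surjection, and let $\ell_{A,B,\nu}:D_{A,B,\nu}\to I$ be affine and onto. Define
\[
f(p_A(t,y))=\begin{cases}\pi_A(y)&\text{if }y\in D_A,\\
p_B(t,\ell_{A,B,\nu}(y))&\text{if }y\in D_{A,B,\nu}.\end{cases}
\]
Put $f=h$ on the faces of all the boxes, and extend continuously with $f(\overline A)\subseteq R_A$. Then $\rho(f,h)<\epsilon$. A point of $B$ has continuum many preimages in $A$ if $B\subseteq R_A$, and none otherwise.

Suppose that two points have the same itinerary through $\mathcal A$, and that they either both have infinite forward orbits or are both periodic with the same least period. Then their components are isomorphic. Indeed, match the two forward orbits, and then match the remaining preimages box by box, one generation at a time.

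Every component contains a point $x$ which is periodic or has an infinite forward orbit. Let $(A_j)$ be its itinerary. Choose a binary sequence $(\nu_j)$ with the same least period as $x$ in the first case, and not eventually periodic in the second. The maps $\ell_{A,B,\nu}$ are expanding, so for each $t\in I^{m-1}$ exactly one point $x_t$ satisfies
\[
f^j(x_t)\in p_{A_j}(\{t\}\times D_{A_j,A_{j+1},\nu_j})\quad\text{for all }j\ge0 .
\]
By this uniqueness and the choice of $(\nu_j)$, the point $x_t$ has the same least period as $x$ in the first case, and an infinite forward orbit in the second. So the components of the points $x_t$ are isomorphic to that of $x$, and they are distinct for distinct $t$.

Thus each isomorphism type occurs infinitely often. Given $n$, we can split the components into groups of $n$ isomorphic ones. Identify a group with $Y\times\{1,\dots,n\}$, where $Y$ is one of its members. Put $g(y,i)=(y,i+1)$ for $i<n$ and $g(y,n)=(f(y),1)$. Then $g^n=f$.
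\end{proof}

We have not determined the Baire category of the set of maps in $\C(I^m)$ that have a possibly discontinuous root.

\end{document}
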